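\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\et}{\text{\'et}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\HT}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
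\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\title{Hodge--Tate periods and perfectoid splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that lim-perfectoid splitting of a Calabi--Yau scheme over a $p$-adic discrete valuation ring is decided by one Hodge--Tate period, under a hypothesis on the cohomology of its generic fiber. The prime, the ramification and the singularities of the special fiber are arbitrary. For smooth schemes we deduce a Fedder-type criterion on Breuil--Kisin cohomology. For odd $p$, we determine exactly which abelian schemes are perfectoid split.
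\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth projective variety $X$ of characteristic $p$ with trivial canonical bundle is Frobenius split exactly when Frobenius is nonzero on $H^n(X,\cO_X)$, where $n=\dim X$ \cite{MR85}. Thus its splitting can be read from $p$-adic \'etale cohomology. The aim of this paper is to find the corresponding criterion in mixed characteristic.

The mixed-characteristic versions of $F$-purity are perfectoid purity and lim-perfectoid purity \cite{BMP}. Ishizuka and Yoshikawa \cite{IY} introduced global versions (see also \cite{Bha25}) and related them to section rings. A scheme $X$ is \emph{perfectoid split} if $\cO_X\to f_*\cO_Y$ is a filtered colimit of split maps for some affine morphism $f\colon Y\to X$ whose source has perfectoid $p$-adic completion. It is \emph{lim-perfectoid split} if $\cO_{\wh X}\to\cO_{\wh X,\perfd}$ is such a colimit. The first property implies the second.

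The earlier results on Calabi--Yau schemes that we know concern unramified bases. Yoshikawa treated quasi-$F$-split complete intersections and hypersurfaces by computing with their equations \cite{Yos25a,Yos25b,Yos26}. Elliptic curves and canonical lifts of ordinary abelian varieties appear in \cite[Section 5]{IY}. Ishizuka, Waldron and Yoshikawa \cite{IWY} constructed split lifts of certain K3 surfaces by passing to complete intersection models. We give a criterion that does not refer to equations.

\begin{notation}\label{not:intro}
Let $V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with perfect residue field $k$, fraction field $K$, uniformizer $\pi$ and absolute ramification index $e$. Let $C$ be a completed algebraic closure of $K$, with valuation $v$ normalized by $v(p)=1$.

A \emph{Calabi--Yau model} is a flat projective Cohen--Macaulay $V$-scheme $X$ of relative dimension $n\geq1$ such that $X_K$ is smooth, $H^0(X,\cO_X)=V$ and $\omega_{X/V}\cong\cO_X$. Its special fiber may be singular or nonreduced. We fix $\eta\in H^n(X,\cO_X)$ generating this module modulo torsion, and put $T=H^n_{\et}(X_C,\Z_p)/\mathrm{torsion}$.
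\end{notation}

\begin{definition}
The Hodge--Tate decomposition sends $\eta$ to a nonzero vector $\HT(\eta)\in T\otimes_{\Z_p}\cO_C$. The \emph{period valuation} $\delta(X)\geq0$ is the least valuation of a coordinate of $\HT(\eta)$ in a basis of $T$.
\end{definition}

We say that $X$ satisfies (H) if one of the following holds.
\begin{itemize}
\item[(H1)] $H^{n-1}(X_K,\cO)=0$ and $H^n_{\et}(X_C,\Z_p)$ is torsion-free.
\item[(H2)] $n=1$ and $X(V)\neq\emptyset$.
\item[(H3)] $X$ is an abelian scheme and $p$ is odd.
\end{itemize}
For instance, (H1) holds if $X_K$ is a K3 surface or a complete intersection of dimension at least two. Our main result is the following.

\begin{theoremA}[Theorem \ref{thm:main}]\label{A}
Let $X$ be a Calabi--Yau model.
\begin{enumerate}
\item If $\delta(X)\leq1/e$, then $X$ is lim-perfectoid split.
\item If $X$ satisfies \textup{(H)}, the converse holds.
\end{enumerate}
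\end{theoremA}

The number $\delta(X)$ depends only on $X_K$ and a generator of $H^0(X,\omega_{X/V})$. So under (H) the generic fiber and its volume form determine whether the model splits. This gives crepant invariance in all dimensions for such models (Corollary \ref{cor:crepant}); compare \cite[Theorem A]{IWY} for families of normal surfaces.

For smooth $X$ the period can be computed. Let $\fM$ be the reduction modulo $p$ of the degree $n$ Breuil--Kisin cohomology of $X$. It is a $k[[u]]$-module with a Frobenius $\varphi$, and $\eta$ gives a class in $\fM/u^e\fM$, which we lift to $\wt\eta\in\fM$. Define the Hasse invariant $\Ha\in V/p$ by $F(\eta)=\Ha\cdot\eta$ in $H^n(X,\cO_X/p)$.

\begin{theoremA}[Theorem \ref{thm:smooth}]\label{B}
Let $X$ be a smooth Calabi--Yau model satisfying \textup{(H)}, with all $H^j(X,\Omega^i_{X/V})$ torsion-free.
\begin{enumerate}
\item $X$ is lim-perfectoid split if and only if $\varphi^m(\wt\eta)\notin u^{p^m}\fM$ for all $m\geq1$.
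\item If $e\geq p$, this holds if and only if $\Ha\not\equiv0\pmod{\pi^p}$.
\item If $e<p$, it holds whenever $H^n_{\mathrm{crys}}(X_k)[1/p]$ has a slope less than $1$. It also holds whenever $en<p$.
\end{enumerate}
\end{theoremA}

The slope condition holds when $X_k$ has finite Artin--Mazur height. For these varieties, (2) and (3) decide the question for every lift over every $V$.

For abelian schemes we also construct actual perfectoid covers. Recall that the $a$-number of $A_k$ is the dimension of the kernel of Frobenius on $H^1(A_k,\cO)$.

\begin{theoremA}[Theorem \ref{thm:abelian}]\label{C}
Let $A$ be an abelian scheme over $V$ of relative dimension $g$. Assume that $p$ is odd or $g=1$.
\begin{enumerate}
\item $A$ is perfectoid split $\Leftrightarrow$ $A$ is lim-perfectoid split $\Leftrightarrow$ $\delta(A)\leq1/e$.
\item If the $a$-number of $A_k$ is at least $p$, these conditions fail.
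\item If $V=W(k)$ and the $a$-number is at most $p-2$, they hold.
\end{enumerate}
\end{theoremA}

There is no bound on $g$ here. Over $W(k)$, the remaining value $p-1$ of the $a$-number is covered by an explicit series (Proposition \ref{prop:digits}). For $p=2$ and $g\geq2$ we prove that $\delta(A)\leq1/e$ implies perfectoid splitting, but we do not prove the converse.

\begin{example}
\begin{enumerate}
\item An elliptic curve over $V$ is perfectoid split if and only if $e<p$ or its Hasse invariant is nonzero modulo $\pi^p$ (Example \ref{ex:elliptic}).
\item For $X$ as in Theorem \ref{B}, the base change to $V[\pi^{1/p}]$ is lim-perfectoid split if and only if $X_k$ is Frobenius split (Example \ref{ex:ordinary}).
\item Let $d\geq4$ be prime to $p$, let $r_j\in\{1,\dots,d-1\}$ be the residue of $p^j$ modulo $d$, and let $b_1,\dots,b_d\geq0$ be integers with $\min b_i=0$. The hypersurface $\sum_i\pi^{b_i}x_i^d=0$ in $\mathbb P^{d-1}_V$ is lim-perfectoid split if and only if
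\[
\frac{b_1+\dots+b_d}{d}+e\sum_{j\geq1}\frac{r_j-1}{p^j}\leq1
\]
(Example \ref{ex:diagonal}).
\end{enumerate}
\end{example}

The starting point for Theorem \ref{A} is Scholze's primitive comparison theorem. That theorem and descent from $\cO_C$ were already applied to perfectoid splitting in \cite[Section 3]{IWY}, to control the fibers of birational morphisms. An exact criterion needs two further steps. Almost mathematics does not see the boundary case $\delta(X)=1/e$, so we must find the precise lattice defined by the perfectoidization (Proposition \ref{prop:lattice}). Moreover, a class that dies over $\cO_C$ might survive in Galois cohomology. Hypothesis (H) is used only to exclude this.

\subsection*{Structure of this paper}
Section \ref{sec:prelim} states the results that we quote. Sections \ref{sec:period}, \ref{sec:fedder} and \ref{sec:abelian} prove Theorems \ref{A}, \ref{B} and \ref{C}. Section \ref{sec:examples} contains the examples.

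\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
\begin{enumerate}
\item We write $O=\cO_C$, with maximal ideal $\m$ and residue field $\bar k$, and $G=\Gal(\overline K/K)$. The ideal $\m$ is flat over $O$, and $\m^2=\m$.
\item A hat denotes $p$-adic completion. Formal schemes are $p$-adic, quasi-compact and separated. Quotients of complexes are derived.
\item For a complex $D$ of $V$-modules we put $D_Q=\operatorname{cone}(D\to D[1/p])$. Thus $H^i(D_Q)=H^{i+1}_{(p)}(D)$.
\item For a formal scheme $Z$ we put
\[
\cP(Z)=R\Gamma(Z,\cO_{Z,\perfd}),\qquad
\cJ(Z)=\operatorname{fib}\bigl(\cP(Z)\to\cP(Z\otimes\F_p)\bigr).
\]
Note that $\cJ(Z)[1/p]=\cP(Z)[1/p]$.
\end{enumerate}

\subsection{Absolute perfectoidization}

\begin{theorem}[{\cite[Section 8]{BS}, \cite[Section 3]{BMP}}]\label{thm:perfd}
\begin{enumerate}
\item $\cP(Z)$ is the arc cohomology of the structure sheaf. In particular $\cP$ and $\cJ$ satisfy arc descent and take values in degrees $\geq0$. If $Z$ has characteristic $p$, then $\cP(Z)=R\Gamma(Z_{\mathrm{perf}},\cO)$.
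\item If $P\to P'$ is a map of perfectoid rings and $Z$ lies over $P$, then $\cP(Z)\wh\otimes^L_PP'\cong\cP(Z_{P'})$.
\item If $Z'\to Z$ is the completion of an integral morphism of $O$-schemes that is an isomorphism after inverting $p$, then $\cJ(Z)\cong\cJ(Z')$.
\end{enumerate}
\end{theorem}

For $Z$ over $O$, the schemes $Z\otimes\F_p$ and $Z_{\bar k}$ have the same perfection. Hence (2) gives
\begin{equation}\label{eq:J}
\cJ(Z)\cong\m\otimes^L_O\cP(Z).
\end{equation}

\begin{theorem}[{\cite[Theorem 5.1 and Corollary 1.8]{Sch13}; see also \cite[Theorem 8.1.1]{Bha25}}]\label{thm:primitive}
Let $X$ be flat and projective over $V$, with smooth generic fiber. There is a natural, multiplicative, $G$-equivariant isomorphism
\[
\m\otimes^L_O\cP(\wh X_O)\cong R\Gamma_{\et}(X_C,\Z_p)\otimes^L_{\Z_p}\m.
\]
The resulting map $\HT\colon H^i(X,\cO_X)\to H^i_{\et}(X_C,\Z_p)\otimes C$ induces the inclusion of the summand $j=0$ in the Hodge--Tate decomposition
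\[
H^i_{\et}(X_C,\Z_p)\otimes C\cong\bigoplus_jH^{i-j}(X_K,\Omega^j)\otimes_KC(-j).
\]
\end{theorem}

The image of $\HT$ lies in $(H^i_{\et}(X_C,\Z_p)/\mathrm{torsion})\otimes O$, because its product with $\m$ does.

\begin{lemma}\label{lem:socle}
A Calabi--Yau model $X$ is lim-perfectoid split if and only if $\eta/\pi\in H^n(\cP(\wh X))[1/p]$ has nonzero image in $H^n(\cP(\wh X)_Q)$.
\end{lemma}

\begin{proof}
By \cite[Corollary 3.7]{IY}, splitting is equivalent to the injectivity of
\[
H^{n+1}_{(p)}(X,\cO_X)\longrightarrow H^{n+1}_{(p)}(\cP(\wh X)).
\]
The source is $H^n(X,\cO_X)\otimes_VK/V\cong K/V$, and $\eta/\pi$ generates its socle.
\end{proof}

\subsection{Galois cohomology}
Let $K_\infty/K$ be the cyclotomic $\Z_p$-extension, and let $\m_\infty$ be the maximal ideal of its valuation ring. Put $H=\Gal(\overline K/K_\infty)$, and fix a topological generator $\gamma$ of $\Gamma=G/H$. We use two theorems of Tate \cite[Section 3]{Tat67}:
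\begin{itemize}
\item $\operatorname{Tr}(\cO_L)\supseteq\m_\infty$ for every finite extension $L/K_\infty$;
\item $H^0(G,C(j))=H^1_{\mathrm{cont}}(G,C(j))=0$ for $j\neq0$.
\end{itemize}

\begin{lemma}\label{lem:galois}
\begin{enumerate}
\item Let $B$ be a discrete $p$-primary $G$-module and $N=B\otimes_{\Z_p}\m$. Then $H^a(H,N)=0$ for $a\geq1$, and $H^a(G,N)=0$ for $a\geq2$.
\item Let $T'$ be a $G$-stable lattice in a Hodge--Tate representation all of whose weights are nonzero. Then $H^1(G,T'\otimes C/\m)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The higher cohomology of a semilinear $\cO_L$-module under $\Gal(L/K_\infty)$ is killed by $\operatorname{Tr}(\cO_L)$. Hence $\m_\infty$ kills $H^a(H,B\otimes O)$ for $a\geq1$. The module $N$ is a sequential colimit of copies of $B\otimes O$ along multiplications by elements of $\m_\infty$. This proves the first assertion. It follows that $H^a(G,N)=H^a(\Gamma,N^H)$, which vanishes for $a\geq2$.

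(2) Put $N=T'\otimes C/\m$ and $D=(T'\otimes C)^H$. By (1), $H^1(G,N)=N^H/(\gamma-1)$, and $H^1(H,T'\otimes p^r\m/p^{r+1}\m)=0$ for all $r$. Successive approximation therefore shows that $D\to N^H$ is surjective. Finally, $D/(\gamma-1)=H^1_{\mathrm{cont}}(\Gamma,D)$ injects into $H^1_{\mathrm{cont}}(G,T'\otimes C)=0$.
\end{proof}

\subsection{Breuil--Kisin cohomology}
Let $\fS=W(k)[[u]]$, with $\varphi(u)=u^p$. Let $E\in\fS$ be the monic Eisenstein polynomial of $\pi$, so that $\fS/E=V$ and $E\equiv u^e\pmod p$. A choice of $\pi^\flat$ gives a map of prisms $(\fS,E)\to(A_{\inf},\ker\theta)$ with $u\mapsto[\pi^\flat]$.

\begin{theorem}[{\cite[Theorems 1.8 and 15.3]{BS}, \cite[Theorem 14.3]{BMS}}]\label{thm:BK}
Let $X$ be smooth and projective over $V$. Its prismatic cohomology over $\fS$ is a perfect complex $D_X$ with a semilinear endomorphism $\varphi$. Put $M^i=H^i(D_X)$.
\begin{enumerate}
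\item The rank of $M^i$ is the $i$-th Betti number of $X_C$.
\item $D_X/E$ has a multiplicative increasing filtration with graded pieces $R\Gamma(X,\Omega^j_{X/V})[-j]$, starting with $R\Gamma(X,\cO_X)$. The reduction of $\varphi$ modulo $E$ factors through this first step.
\item Up to a Frobenius twist, $D_X/u$ is the crystalline cohomology of $X_k$.
\item There is a map $M^i\to\varphi^*M^i$ whose composites with the linearization of $\varphi$, in both orders, are $E^i$.
\end{enumerate}
\end{theorem}

Since $\varphi$ lifts Frobenius on the structure sheaf of the prismatic site, the map
\begin{equation}\label{eq:frob}
H^i(X,\cO_X/p)\longrightarrow H^i(D_X/(p,u^e))
\end{equation}
intertwines the absolute Frobenius with $\varphi$.

\section{The period criterion}\label{sec:period}

In this section $X$ is a Calabi--Yau model and $\cK=\cP(\wh X_O)$. Let $\Lambda$ be the image of $H^n(\cK)$ in $H^n(\cK)[1/p]=T\otimes C$.

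\subsection{The perfectoid lattice}

\begin{proposition}\label{prop:lattice}
We have $\Lambda=O\cdot\HT(\eta)+T\otimes\m$. Consequently, for $0\neq\varpi\in\m$,
\[
\HT(\eta)\in\varpi\Lambda\iff\delta(X)>v(\varpi).
\]
\end{proposition}

\begin{proof}
Theorem \ref{thm:primitive} gives $\m\Lambda=T\otimes\m$. By \eqref{eq:J} there is an exact sequence
\[
\m\otimes_OH^n(\cK)\longrightarrow H^n(\cK)\longrightarrow\varinjlim_FH^n(X_{\bar k},\cO).
\]
The space $H^n(X_{\bar k},\cO)$ is finite-dimensional over a perfect field. It is thus the sum of a part on which $F$ is nilpotent and a part on which $F$ is bijective, so it surjects onto the colimit. Since $n$ is the top degree, $H^n(X,\cO_X)\otimes_VO$ surjects onto $H^n(X_{\bar k},\cO)$. Therefore $H^n(\cK)$ is generated by $\m H^n(\cK)$ and the image of $H^n(X,\cO_X)$. This proves the formula for $\Lambda$.

If $\HT(\eta)\in\varpi\Lambda$, then $(1-c\varpi)\HT(\eta)\in T\otimes\varpi\m$ for some $c\in O$. As $1-c\varpi$ is a unit, we get $\delta(X)>v(\varpi)$. The converse follows from $T\otimes\m\subseteq\Lambda$.
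\end{proof}

\subsection{Galois descent}
Put $N^b=H^b(\cJ(\wh X_O)_Q)$. By \eqref{eq:J} and Theorem \ref{thm:primitive},
\[
N^b=H^b_{\et}(X_C,\Q_p/\Z_p)\otimes_{\Z_p}\m.
\]

\begin{proposition}\label{prop:descent}
There is an exact sequence
\[
0\longrightarrow H^1(G,N^{n-1})\longrightarrow H^n(\cJ(\wh X)_Q)\longrightarrow N^n.
\]
It exists in each degree for any flat projective $V$-scheme with smooth generic fiber, and is functorial.
\end{proposition}

\begin{proof}
We apply descent to the arc cover $\wh X_O\to\wh X$. Its \v Cech nerve is obtained by base change to the completed tensor powers $O^{\wh\otimes_V(a+1)}$. Let $\overline V$ be the integral closure of $V$ in $\overline K$. The usual map from $O\otimes_V\overline V^{\otimes_Va}$ to the ring of locally constant functions $G^a\to O$ is integral, and it is an isomorphism after inverting $p$. By Theorem \ref{thm:perfd}(3), we may therefore replace the tensor powers by the cosimplicial perfectoid ring $\Cont(G^a,O)$ when computing $\cJ$.

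The functor $(-)_Q$ commutes with totalizations of complexes that are uniformly bounded below. By Theorem \ref{thm:perfd}(2) and \eqref{eq:J}, the $b$-th cohomology of the resulting $a$-th term is
\[
N^b\otimes_O\Cont(G^a,O)=\Cont(G^a,N^b).
\]
We obtain a spectral sequence $H^a(G,N^b)\Rightarrow H^{a+b}(\cJ(\wh X)_Q)$. Its columns $a\geq2$ vanish by Lemma \ref{lem:galois}(1).
\end{proof}

\subsection{Proof of the criterion}

\begin{theorem}\label{thm:main}
If $\delta(X)\leq1/e$, then $X$ is lim-perfectoid split. If $X$ satisfies \textup{(H)}, the converse holds.
\end{theorem}

\begin{proof}
Suppose that $X$ is not lim-perfectoid split. By Lemma \ref{lem:socle}, $\eta/\pi$ vanishes in $H^n(\cP(\wh X)_Q)$, and hence in $H^n(\cK_Q)$. This means $\HT(\eta)/\pi\in\Lambda$. Proposition \ref{prop:lattice} gives $\delta(X)>1/e$.

Conversely, assume (H) and $\delta(X)>1/e$. Regard $\eta/\pi$ as an element of $H^n(\cJ(\wh X))[1/p]$, and let $\zeta$ be its image in $H^n(\cJ(\wh X)_Q)$. By Lemma \ref{lem:socle}, it suffices to show that $\zeta=0$.

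The vector $\HT(\eta)/\pi$ lies in $T\otimes\m$, which is the image of $H^n(\cJ(\wh X_O))$ in $T\otimes C$. Thus $\zeta$ maps to zero in $N^n$, and Proposition \ref{prop:descent} gives
\[
\zeta\in H^1(G,N^{n-1}).
\]

Assume (H1), and put $T'=H^{n-1}_{\et}(X_C,\Z_p)/\mathrm{torsion}$. Since $H^n_{\et}(X_C,\Z_p)$ is torsion-free, $N^{n-1}=T'\otimes C/\m$. Since $H^{n-1}(X_K,\cO)=0$, the weights of $T'$ are nonzero. Hence $\zeta=0$ by Lemma \ref{lem:galois}(2).

Assume (H2). Restriction along a section of $X$ is an isomorphism on $N^0$, so it is injective on the subgroup $H^1(G,N^0)$. It kills $\eta$, and hence $\zeta$. Thus $\zeta=0$.

Assume (H3). The automorphism $[-1]$ acts on $\eta$, and so on $\zeta$, by $(-1)^n$. It acts on $N^{n-1}$ by $(-1)^{n-1}$. Therefore $2\zeta=0$, and $\zeta=0$ because $p$ is odd.
\end{proof}

\begin{corollary}\label{cor:crepant}
Let $X$ and $X'$ be Calabi--Yau models. Suppose that a birational map $X_K\dashrightarrow X'_K$ identifies $H^0(X,\omega_{X/V})$ with $H^0(X',\omega_{X'/V})$. Then $\delta(X)=\delta(X')$. If both satisfy \textup{(H)}, then $X$ is lim-perfectoid split if and only if $X'$ is.
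\end{corollary}

\begin{proof}
Choose a smooth projective $K$-variety $Z$ with birational morphisms $f$ to $X_K$ and $f'$ to $X'_K$ resolving the map. By duality over $V$, the classes $f^*\eta$ and $f'^*\eta'$ both pair to a unit with the same volume form. They therefore agree up to $V^\times$ in the line $H^n(Z,\cO_Z)$. On \'etale cohomology, $f^*$ and $f'^*$ are split by the Gysin maps. So they preserve the valuation of a vector, and $\delta(X)=\delta(X')$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}
Let $X$ be a normal Calabi--Yau model satisfying \textup{(H1)}, and let $R$ be the section ring of an ample line bundle. If $R$ is Cohen--Macaulay, then $\wh R$ is lim-perfectoid pure if and only if $\delta(X)\leq1/e$. If $R$ is a complete intersection, the same inequality characterizes perfectoid purity of $\wh R$.
\end{corollary}

\begin{proof}
Condition (H1) forces $n\geq2$. Combine Theorem \ref{thm:main} with the local--global correspondence \cite[Theorem A]{IY}. For complete intersections the two notions of purity agree by \cite[Theorem A]{BMP}.
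\end{proof}

\section{A Fedder-type criterion}\label{sec:fedder}

\begin{notation}
In this section $X$ is a smooth Calabi--Yau model with all $H^j(X,\Omega^i_{X/V})$ torsion-free. We put $M=M^n$ and $\fM=M/p$. For $x\in\fM$, we write $\ord(x)$ for its $u$-adic order.
\end{notation}

By Theorem \ref{thm:BK}(1) and (2), $\dim_kH^i(D_X/(p,u))$ is at most the rank of $M^i$. A minimal free complex representing $D_X$ therefore has zero differential. So all $M^i$ are free, and the spectral sequence of the filtration in Theorem \ref{thm:BK}(2) degenerates modulo $\pi$. In particular $H^i(X_k,\cO)$ injects into $M^i/(p,u)$.

Choose $\wt\eta\in\fM$ lifting the image of $\eta$ in $\fM/u^e\fM$. Then $\ord(\wt\eta)=0$. Set
\[
s_m=\frac{\ord\varphi^m(\wt\eta)}{e\,p^m}.
\]
This sequence is nondecreasing, and $\min(s_m,1)$ does not depend on the lift.

\subsection{Computation of the period}

\begin{proposition}\label{prop:orders}
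For a rational number $0<t\leq1$, we have $\delta(X)\leq t$ if and only if $s_m<t$ for all $m$. In particular:
\begin{enumerate}
\item if $s_m<1$ for all $m$, then $\delta(X)=\lim s_m$;
\item $\delta(X)=0$ if and only if $\Ha$ is a unit.
\end{enumerate}
\end{proposition}

\begin{proof}
By the definition of perfectoidization over $O$ \cite[Section 8]{BS} and base change for prismatic cohomology,
\[
\cK/p^r=\varinjlim_m\,D_X\otimes^L_{\fS}A_{\inf}/(p^r,\varphi^m(E)),
\]
with transition maps induced by $\varphi$. Since $D_X$ is a sum of shifted free modules, the maps $H^i(\cK/p^{r+1})\to H^i(\cK/p^r)$ are surjective. As $\cK$ is derived $p$-complete, $H^{n-1}(\cK)\to H^{n-1}(\cK/p)$ is surjective. Hence $H^n(\cK)$ is torsion-free, and so equals $\Lambda$.

Choose $\varpi\in O$ and $\varpi^\flat\in O^\flat$ of valuation $t$, so that $O/\varpi=O^\flat/\varpi^\flat$. The same description gives
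\[
H^n(\cK/\varpi)=\varinjlim_m\,\fM\otimes_{k[[u]]}O^\flat/(\varpi^\flat)^{p^m}.
\]
At stage $m$ the class of $\eta$ is $\varphi^m(\wt\eta)\otimes1$. Since $u$ has valuation $1/e$, this vanishes exactly when $s_m\geq t$. On the other hand, $\eta$ vanishes in $H^n(\cK/\varpi)$ exactly when $\HT(\eta)\in\varpi\Lambda$. By Proposition \ref{prop:lattice}, this means $\delta(X)>t$.

Assertion (1) follows by varying $t$. Likewise $\delta(X)=0$ if and only if all $s_m$ vanish. By \eqref{eq:frob} we have $\varphi(\wt\eta)\equiv\Ha\cdot\wt\eta\pmod{u^e}$, which gives (2).
\end{proof}

The next lemma replaces the weight $n$ by $1$. Its proof adapts the exterior power argument in Katz's Newton--Hodge decomposition \cite{Kat79}.

\begin{lemma}\label{lem:slope}
For all $m$ we have $s_m\leq n(1-p^{-m})/(p-1)$. If $H^n_{\mathrm{crys}}(X_k)[1/p]$ has a slope less than $1$, then $s_m\leq(1-p^{-m})/(p-1)$.
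\end{lemma}

\begin{proof}
Theorem \ref{thm:BK}(4) gives $\ord\varphi(x)\leq p\ord(x)+en$ for $x\in\fM$. The first assertion follows by induction.

For the second, let $h\geq1$ be the number of slopes less than $1$, counted with multiplicity. By Theorem \ref{thm:BK}(2), the image of $\varphi$ in $M/E$ lies in $V\eta$. Hence
\[
\psi=E^{1-h}\textstyle\bigwedge^h\varphi
\]
is an endomorphism of $\bigwedge^hM$. Reducing modulo $u$, we see that the sum of the $h$ smallest slopes is at least $h-1$. This sum is less than $h$, and it is an integer because it is the ordinate of a vertex of the Newton polygon. So it equals $h-1$. Thus $\psi$ has a slope $0$ modulo $u$, and it is not nilpotent modulo $(p,u)$.

We can therefore choose a direct summand $\fM_0\subseteq\fM$ of rank $h$, spanned by members of a basis, such that a generator $x$ of $\det\fM_0$ satisfies $\psi^m(x)\not\equiv0\pmod u$ for all $m$. Let $\fM_m$ be the saturation of the span of $\varphi^m(\fM_0)$. Then $\psi^m(x)$ generates $\det\fM_m$. So the determinant of
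\[
\varphi^*\fM_m\longrightarrow\fM_{m+1}
\]
has order $e(h-1)$. Modulo $u^e$, the image of this map lies in the span of $\wt\eta$, and is therefore cyclic. Thus at least $h-1$ of its elementary divisors are divisible by $u^e$. Comparing with the determinant, they must be $1,u^e,\dots,u^e$.

It follows that $\fM_1$ contains a unit multiple of $\wt\eta$ modulo $u^e$, so we may choose $\wt\eta\in\fM_1$. It also follows that $\ord\varphi(y)\leq p\ord(y)+e$ for all $y\in\fM_m$. Induction proves the bound for this lift. The bound is less than $1$, so it holds for every lift.
\end{proof}

\subsection{The role of ramification}

\begin{theorem}\label{thm:smooth}
The inequality $\delta(X)\leq1/e$ is equivalent to $\varphi^m(\wt\eta)\notin u^{p^m}\fM$ for all $m$. If $e\geq p$, it is equivalent to $\Ha\not\equiv0\pmod{\pi^p}$. It holds if $en<p$, and it holds if $e<p$ and $H^n_{\mathrm{crys}}(X_k)[1/p]$ has a slope less than $1$. Consequently Theorem \ref{B} holds.
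\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{prop:orders} for $t=1/e$. The two sufficient conditions then follow from Lemma \ref{lem:slope}.

Let $e\geq p$, and recall that $\varphi(\wt\eta)\equiv\Ha\cdot\wt\eta\pmod{u^e}$. If $\Ha\equiv0\pmod{\pi^p}$, then $\varphi(\wt\eta)\in u^p\fM$, and the condition fails. Otherwise let $j<p$ be the order of $\Ha$. If $x\in\fM$ is a nonzero multiple of $\wt\eta$ modulo $u$, then so is $u^{-j}\varphi(x)$, because $j<p\leq e$. Therefore
\[
\ord\varphi^m(\wt\eta)=j\,\frac{p^m-1}{p-1}<p^m.
\]
Finally, Theorem \ref{B} follows from Theorem \ref{thm:main}.
\end{proof}

In the last case of the proof we get $\delta(X)=v(\Ha)/(p-1)$. For $p$-divisible groups with small Hasse invariant, this formula is familiar from the theory of canonical subgroups \cite{Far11}.

\section{Abelian schemes}\label{sec:abelian}

Let $A$ be an abelian scheme over $V$ of relative dimension $g\geq1$, with Tate module $T_A$. The results of Section \ref{sec:fedder} apply to $A$. We have $T=\bigwedge^gT_A^\vee$, and we take $\eta=x_1\wedge\dots\wedge x_g$ for a basis $x_1,\dots,x_g$ of $H^1(A,\cO_A)$.

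\subsection{Perfectoid covers}
The tower of multiplications by $p$ cannot give a splitting, since it makes $\eta$ infinitely divisible by $p$. We use instead a tower with Galois group $\Z_p^g$, chosen according to the period. It is modelled on Scholze's anticanonical tower \cite{Sch15}. On generic fibers, perfectoidness of such covers is studied in \cite{BCH}; we give a direct integral proof.

\begin{proposition}\label{prop:cover}
If $\delta(A)\leq1/e$, then $A$ is perfectoid split. This holds for every $p$.
\end{proposition}

\begin{proof}
We can choose part of a basis $\lambda_1,\dots,\lambda_g$ of $T_A$ with
\begin{equation}\label{eq:minor}
v\bigl(\langle\HT(\eta),\lambda_1\wedge\dots\wedge\lambda_g\rangle\bigr)=\delta(A).
\end{equation}
Let $L\subseteq T_A$ be its span. Over $\overline V$, let $A_m$ be the quotient of $A$ by the schematic closure of $L/p^m\subseteq A[p^m](\overline K)$. Multiplication by $p^m$ factors through an isogeny $f_m\colon A_m\to A_{\overline V}$, which identifies $T_{A_m}$ with $L+p^mT_A$. The $A_m$ form a tower. Its limit $Y$ is affine over $A$.

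\emph{Step 1: $\wh Y$ is perfectoid.} The map $\HT$ in degree one for the dual abelian scheme gives a functorial injection
\[
\Lie(A)\otimes O\longrightarrow T_A(-1)\otimes O.
\]
The pairing of an element of $\Lie(A)$ with $\HT(x_i)$ lies in $C(-1)^G=0$. By \eqref{eq:minor}, no nonzero vector of $L\otimes C$ is annihilated by all the $\HT(x_i)$. Hence
\[
\Lie(A)\otimes O\longrightarrow(T_A/L)(-1)\otimes O
\]
is an injection of free modules of rank $g$. Let $p^c$ kill its cokernel.

By functoriality, the image of $\Lie(A_m)$ in the target is divisible by $p^m$. Identifying Lie algebras with their images under $df_m$, we obtain
\[
p^m\Lie(A)\otimes O\subseteq\Lie(A_m)\otimes O\subseteq p^{m-c}\Lie(A)\otimes O.
\]
So the differential of $A_{m+c+1}\to A_m$ vanishes modulo $p$.

Fix an affine open subset of $A$. Let $R_m$ be the ring of its preimage in $A_m$, and put $R=\varinjlim R_m$. The relative Frobenius of the smooth $\overline V/p$-algebra $R_m/p$ is injective, and its image is the kernel of $d$ by Cartier's theorem. Every element of $R_m/p$ is killed by $d$ in $R_{m+c+1}/p$. Hence the relative Frobenius of $R/p$ is bijective. Equivalently, Frobenius induces an isomorphism $R/p^{1/p}\to R/p$. Since $R$ is $p$-torsion-free, $\wh R$ is perfectoid by \cite[Lemma 3.10]{BMS}.

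\emph{Step 2: every finite level splits.} Fix $m$, and regard $A_m$ as an abelian scheme over any sufficiently large finite extension $V'$ of $V$. Let $\mathcal F$ be the pushforward of its structure sheaf to $A$. The pushforward of $\cO_Y$ is a filtered colimit of these sheaves, so it suffices to split $\cO_A\to\mathcal F$.

Write $H^g(A,\mathcal F)=V'\eta_m$ and $f_m^*\eta=b\eta_m$. The element $\lambda_1\wedge\dots\wedge\lambda_g$ lies in $\bigwedge^gT_{A_m}$. Thus \eqref{eq:minor} gives
\[
v(b)+\delta(A_m)\leq\delta(A)\leq1/e.
\]
If $\delta(A_m)>0$, then $v(b)<1/e$. If $\delta(A_m)=0$, then $A_m$ has ordinary reduction by Proposition \ref{prop:orders}(2). So does the isogenous scheme $A$, whence $\delta(A)=0$ and $v(b)=0$. In both cases $b\notin\pi V'$.

Hence $H^g(A,\cO_A)\to H^g(A,\mathcal F)$ has a $V$-linear retraction. Since $\omega_{A/V}\cong\cO_A$, duality gives
\[
\Hom(\mathcal F,\cO_A)\cong\Hom_V\bigl(H^g(A,\mathcal F),H^g(A,\cO_A)\bigr),
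\]
and the retraction corresponds to a splitting of $\cO_A\to\mathcal F$.
\end{proof}

\subsection{The unramified case}
Put $\fN=M^1/p$. Cup product gives $\bigwedge^g\fN\cong\fM$, as one checks modulo $u$ on the graded pieces of the filtration in Theorem \ref{thm:BK}(2).

\begin{construction}
Assume $e=1$. Let $F$ be the endomorphism of $\fN/u$ induced by $\varphi$. For $x\in\ker F$ with lift $\wt x\in\fN$, put
\[
F_1(x)=u^{-1}\varphi(\wt x)\bmod u.
\]
This does not depend on the lift. For a subspace $W\subseteq\fN/u$, put
\[
\Phi(W)=F(W)+F_1(W\cap\ker F).
\]
Define $W_1=H^1(A_k,\cO)$, $W_{j+1}=\Phi(W_j)$ and $d_j=\dim(W_j\cap\ker F)$.
\end{construction}

The numbers $d_j$ play the role that Yoshikawa's splitting-order sequence \cite{Yos25b} plays for hypersurfaces.

\begin{proposition}\label{prop:digits}
Assume $e=1$, and let $a$ be the $a$-number of $A_k$. Then
\[
s_m=\sum_{j=1}^m\frac{d_j}{p^j},\qquad d_1=a,\qquad d_j\leq ja.
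\]
In particular, $\delta(A)\leq1$ if and only if all these partial sums are less than $1$.
\end{proposition}

\begin{proof}
The cokernel of $\varphi^*\fN\to\fN$ is killed by $u$. So the determinant of this map has order $r=\dim\ker F$. Take a basis $y_1,\dots,y_{2g}$ of $\fN$ whose first $r$ members lift a basis of $\ker F$. Then the vectors $u^{-1}\varphi(y_i)$ for $i\leq r$, together with $\varphi(y_i)$ for $i>r$, form a basis. Hence $F_1$ is injective, and its image is a complement to the image of $F$. In particular $\Phi$ preserves dimensions.

Let $\mathfrak L\subseteq\fN$ be a direct summand with reduction $W$, and let $\mathfrak L'$ be the saturation of the span of $\varphi(\mathfrak L)$. Choose a basis of $\mathfrak L$ adapted to $W\cap\ker F$. The previous paragraph shows that $\mathfrak L'$ has reduction $\Phi(W)$, and that the determinant of $\varphi^*\mathfrak L\to\mathfrak L'$ has order $\dim(W\cap\ker F)$. Starting with the span of lifts of $x_1,\dots,x_g$, we obtain
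\[
\ord\varphi^m(\wt\eta)=p\ord\varphi^{m-1}(\wt\eta)+d_m,
\]
where $\wt\eta$ is the product of these lifts. This gives the formula for $s_m$.

By \eqref{eq:frob}, $F$ restricts to Frobenius on $W_1$. So $d_1=a$, and $W_1\cap W_2$ contains $F(W_1)$, which has dimension $g-a$. Since $\Phi$ preserves inclusions and dimensions, $\dim(W_j\cap W_{j+1})\geq g-a$ for all $j$. Thus $d_{j+1}\leq d_j+a$. The last assertion is Proposition \ref{prop:orders}.
\end{proof}

\begin{theorem}\label{thm:abelian}
Assume that $p$ is odd or $g=1$, and let $a$ be the $a$-number of $A_k$. Perfectoid splitting of $A$, lim-perfectoid splitting of $A$, and the inequality $\delta(A)\leq1/e$ are equivalent. They fail if $a\geq p$. They hold if $e=1$ and $a\leq p-2$.
\end{theorem}

\begin{proof}
Perfectoid splitting implies lim-perfectoid splitting by \cite[Proposition 3.4]{IY}. The latter implies the inequality by Theorem \ref{thm:main}, and Proposition \ref{prop:cover} closes the circle.

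Choose the basis $x_i$ so that $x_1,\dots,x_a$ reduce to elements of the kernel of Frobenius. By \eqref{eq:frob}, $\varphi$ sends their lifts into $u\fN$. Hence $\varphi(\wt\eta)\in u^a\fM$. If $a\geq p$, then $\delta(A)>1/e$ by Theorem \ref{thm:smooth}.

If $e=1$ and $a\leq p-2$, Proposition \ref{prop:digits} gives
\[
s_m\leq\sum_{j\geq1}\frac{ja}{p^j}=\frac{ap}{(p-1)^2}<1.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

By its definition, $\delta$ does not change under finite extensions of $V$.

\begin{example}\label{ex:elliptic}
By Theorems \ref{thm:smooth} and \ref{thm:abelian}, an elliptic curve over $V$ is perfectoid split if and only if $e<p$ or $\Ha\not\equiv0\pmod{\pi^p}$.

Let $p$ be odd, and let $A$ be a product of $n$ elliptic curves over $W(k)$ with supersingular reduction. Then $s_1=n/p$. If $en\geq p$, Proposition \ref{prop:orders} gives $\delta(A)>1/e$, so $A_V$ is not lim-perfectoid split. Thus the bound $en<p$ in Theorem \ref{B} is optimal for every odd $p$.
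\end{example}

\begin{example}\label{ex:ordinary}
Let $X$ be as in Theorem \ref{B}, and let $V'/V$ be a finite extension of ramification index at least $p$, with uniformizer $\pi'$. The Hasse invariant of $X$ is nonzero modulo $\pi'^p$ exactly when it is a unit. Hence $X_{V'}$ is lim-perfectoid split if and only if $X_k$ is Frobenius split. After this much ramification, asking for splitting at a dense set of primes is the weak ordinarity conjecture itself. This contrasts with the unramified analogue studied in \cite{Yos26}.
\end{example}

\begin{example}\label{ex:diagonal}
Let $d\geq4$ be prime to $p$, and let $r_j\in\{1,\dots,d-1\}$ be the residue of $p^j$ modulo $d$. We first compute the period of the Fermat hypersurface $X_0=\{\sum y_i^d=0\}\subseteq\mathbb P^{d-1}_{W(k)}$. We may assume $\mu_d\subseteq k$.

Let $\chi$ be the character by which $\mu_d^d$ acts on $\eta$. For $1\leq r\leq d-1$, the $\chi^r$-eigenspace of middle cohomology has rank one and Hodge type $(r-1,d-1-r)$. The semilinear map $\varphi$ sends the eigenline of $M$ for $\chi^{r_{j-1}}$ to that for $\chi^{r_j}$. By Theorem \ref{thm:BK}(4), it is a unit times a power of $E$.

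The exponent can be read modulo $u$, where $\varphi^*M$ becomes crystalline cohomology. Mazur's theorem \cite[Theorem 8.26]{BO} identifies the divisibility of crystalline Frobenius with the Hodge filtration, so the exponent is $r_j-1$. Taking $\wt\eta$ in the $\chi$-eigenline, we find that the $s_m$ are the partial sums of
\[
s=\sum_{j\geq1}\frac{r_j-1}{p^j}.
\]
The sequence $r_j$ is periodic, so $s_m<s$ unless $s=0$. By Proposition \ref{prop:orders}, $\delta(X_0)=s$ if $s\leq1$, and $\delta(X_0)>1$ otherwise.

Now let $X=\{\sum\pi^{b_i}x_i^d=0\}\subseteq\mathbb P^{d-1}_V$, with $\min b_i=0$, and put $b=\sum b_i$. This is a Calabi--Yau model satisfying (H1). Over $K(\pi^{1/d})$, the substitution $y_i=\pi^{b_i/d}x_i$ identifies its generic fiber with that of $X_0$. The residue volume form of $X_0$ becomes $\pi^{b/d}$ times that of $X$. By duality,
\[
\delta(X)=\frac{b}{de}+\delta(X_0).
\]
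Theorem \ref{thm:main} shows that $X$ is lim-perfectoid split if and only if $b/d+es\leq1$.
\end{example}

\end{document}
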